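# Orthogonal polynomials and Hankel determinants for weights with infinitely many jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hermite weight is multiplied by $e^f$, where $f$ may have any number of jumps at any positions. For every $n$, the logarithm of the $n\times n$ Hankel determinant equals its second order Taylor polynomial in $f$, up to an error controlled by the 3-variation of $f$. Complex $f$ are allowed if $\operatorname{Im}f$ oscillates by less than $\pi$. Both $3$ and $\pi$ are optimal. We compute the limit of the error when $f$ has finite $p$-variation with $p<3$. We also find the asymptotics of the recurrence coefficients, including their phase, when $df$ is any real measure of compact support.

## 1. Introduction

Our notation is as follows. The reference weight is $w_0(x)=e^{-x^2}$ and the deformed weight is $w=w_0e^f$, with $f$ bounded and right-continuous. For real $f$ the monic orthogonal polynomials satisfy
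$$\int P_mP_nw\,dx=h_n\delta_{mn},\qquad xP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1}.$$
We put $p_n=P_n/\sqrt{h_n}$ and $r_n=2\beta_n-n$. The $p$-variation of $f$ and its normalised jumps are
$$V_p(f)=\sup_{x_0<x_1<\cdots}\Big(\sum_j|f(x_{j+1})-f(x_j)|^p\Big)^{1/p},\qquad b(x)=\frac{f(x+)-f(x-)}{2\pi},$$
and $V=V_3$. The oscillation $\operatorname{osc}f$ is the diameter of the range of $f$.

Let $D_n(f)=\det(\int x^{j+l}w\,dx)_{j,l=0}^{n-1}$. Let $\mathsf K(x,x')=\sum_{j<n}\varphi_j(x)\varphi_j(x')$, where $\varphi_j$ are the Hermite functions. We define $E_n(f)$ by
$$\ln\frac{D_n(f)}{D_n(0)}=\int f(x)\mathsf K(x,x)\,dx+\frac14\iint(f(x)-f(x'))^2\,\mathsf K(x,x')^2\,dx\,dx'+E_n(f),\tag{1}$$
continuing the logarithm along $tf$, $0\le t\le1$. The two explicit terms are the mean and half the variance of $\sum_jf(x_j)$ in the Gaussian unitary ensemble.

Chen and Pruessner [1] treated one jump. They derived difference, Toda and Painlevé IV equations for $\alpha_n$ and $r_n$, proposed asymptotics for a jump at the origin, and set the large $n$ evaluation of $D_n$ as a goal. Its and Krasovsky [2] proved these asymptotics, found the missing phase, and evaluated $D_n$ for one jump with $|\operatorname{Im}b|<1/4$. Later work on $D_n$ covers finitely many separated jumps [3], one jump at the edge [4], and two merging jumps or one approaching the edge [5]. Keles [6] allows any fixed number of real jumps at mesoscopic distances in the bulk. Recurrence coefficients for the Jacobi weight with a jump were found in [7].

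For Toeplitz determinants, Fahs [8] obtained estimates uniform in the positions of a fixed number of singularities. Bradinoff and Duits [9] studied the Toeplitz analogue of (1) when the Fourier coefficients of $f$ are $O(1/|k|)$. They bound the remainder for small multiples of $f$ under a condition that excludes jumps. For symbols with jumps they bound each Taylor coefficient of the remainder.

Our first result places no restriction on the number or positions of the jumps, and needs no smoothness between them.

**Theorem 1.** *For each $M\ge1$ there is $C_M$ such that, if $V_3(f)\le M$ and $\operatorname{osc}\operatorname{Im}f\le\pi-1/M$, then $D_n(f)\neq0$ and*
$$|E_n(f)|\le C_M\,V_3(f)^3\qquad\text{for all }n\ge1.$$
*For each $p>3$ there are real step functions $f_n$ with $V_p(f_n)\to0$ and $E_n(f_n)\to\infty$. Also $D_n(i\pi1_{[0,\infty)})=0$ for odd $n$.*

The variation is invariant under rescaling, so $f$ may vary with $n$ on any scale, including the edge scale. For one jump the theorem covers the range $|\operatorname{Im}b|<1/2$.

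With $G$ the Barnes function and $\gamma_E$ Euler's constant, put
$$\mathcal G(b)=\ln[G(1+ib)G(1-ib)]-(1+\gamma_E)b^2=O(b^4).$$

**Theorem 2.** *Let $V_p(f)<\infty$ for some $p<3$, and let $\operatorname{osc}\operatorname{Im}f<\pi$. Then $E_n(f)\to\sum_{x\in\mathbb R}\mathcal G(b(x))$. If $f$ is continuous at $\pm1$, then also $E_n(f(\cdot/\sqrt{2n}))\to\sum_{|x|<1}\mathcal G(b(x))$.*

**Theorem 3.** *Let $f$ be real and of bounded variation, with $df$ compactly supported. Put $\Lambda=\sqrt{8n}$ and*
$$\Theta_n(x)=n\pi-\Lambda x+\frac1\pi\int\ln\min\Big(\Lambda^2,\frac{\Lambda}{|x-x'|}\Big)df(x')-2\arg\Gamma(1+ib(x)).\tag{2}$$
*Then*
$$\sqrt{2n}\,\alpha_n=\frac1{2\pi}\int(1+\cos\Theta_n)\,df+o(1),\qquad r_n=\frac1{2\pi}\int\sin\Theta_n\,df+o(1).$$

Theorem 3 extends the leading asymptotics proposed in [1] from one jump to dense sets of jumps and to singular continuous $df$. We do not treat root singularities, and we do not determine how $C_M$ grows with $M$.

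The splitting (1) is the counterpart of the one in [9]. The use of resolvents to study cumulants on intermediate scales follows Breuer and Duits [10], and the ladder operators are those of [1, 11]. Theorem 1 is proved without Riemann–Hilbert analysis of the deformed weight. The constants in Theorems 2 and 3 are identified from the special cases in [6] and [2].

## 2. Hermite weight with infinitely many jumps

From now on $f$ satisfies the hypotheses of Theorem 1. The positive constants $C,c,\delta$ depend only on $M$ and may change from line to line. Adding a constant to $f$ changes neither $E_n$ nor the recurrence coefficients, so we assume $|\operatorname{Re}f|\le M$ and $|\operatorname{Im}f|\le\pi/2-1/(2M)$. In this section $f$ is real.

### Weyl functions

Let $\mathsf P$ be the orthogonal projection of $L^2(w)$ onto the polynomials of degree less than $n$, and let $\mathsf Q=1-\mathsf P$. Write $u\wedge u'=u_1u_2'-u_2u_1'$ and
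$$\psi=\frac1{\sqrt{h_{n-1}}}\binom{P_n}{P_{n-1}},\qquad \chi(z)=\int\frac{\psi(x)w(x)}{z-x}dx,\qquad \phi_\xi=\psi_1-\xi\psi_2 .$$
The kernel of $\mathsf P$ is $K(x,x')=\psi(x)\wedge\psi(x')/(x-x')$. Orthogonality gives
$$\psi(z)\wedge\chi(z)=1,\qquad \mathsf Q\frac1{z-x}=\frac{\psi(x)\wedge\chi(z)}{z-x}.$$

The Weyl functions are $m=\psi_1/\psi_2$ and $\tilde m=\chi_1/\chi_2$. Thus $\phi_{m(z)}/(x-z)\in\operatorname{Ran}\mathsf P$ and $\phi_{\tilde m(z)}/(x-z)\in\operatorname{Ran}\mathsf Q$. The reproducing property and partial fractions give
$$\int\frac{\phi_{\xi(z)}\phi_{\xi(z')}}{(x-z)(x-z')}\,w\,dx=\pm\frac{\xi(z)-\xi(z')}{z-z'},\tag{3}$$
with the upper sign for $\xi=m$ and the lower for $\xi=\tilde m$.

Hence $m$ and $m^*=\overline{\tilde m}$ map the upper half-plane $\mathbb H$ into itself. Let $\rho$ be the distance in the metric $|dz|/\operatorname{Im}z$. By the Schwarz–Pick lemma, the hyperbolic derivative $\xi^\#=|\xi'|\operatorname{Im}z/|\operatorname{Im}\xi|$ is at most 1 for $\xi=m,\tilde m$.

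For $z\in\mathbb H$ put
$$e_z=\sqrt{\frac{\operatorname{Im}z}{\operatorname{Im}m(z)}}\,\frac{\phi_{m(z)}}{x-z},\qquad e_z^*=\sqrt{\frac{\operatorname{Im}z}{\operatorname{Im}m^*(z)}}\,\frac{\phi_{m^*(z)}}{x-\bar z},\qquad \zeta_z=\frac{x-z}{x-\bar z}.$$
By (3), $e_z$ and $e_z^*$ are unit vectors, with $|\langle e_z,\bar e_z\rangle|=m^\#(z)$ and $|\langle e^*_z,\bar e^*_z\rangle|=\tilde m^\#(z)$. For $u\in\operatorname{Ran}\mathsf P$ we have $\mathsf Q\zeta_zu=(\bar z-z)u(\bar z)\,\mathsf Q(x-\bar z)^{-1}$. Therefore
$$\mathsf Q\zeta_z\mathsf P=\gamma\,\langle\,\cdot\,,e_z\rangle\,e_z^*\qquad\text{for some }|\gamma|\le1.\tag{4}$$

Let $d\nu_z=(|e_z|^2+|e_z^*|^2)w\,dx$ and $\mathcal P_z(x)=\operatorname{Im}z/|x-z|^2$. As a function of $\xi$, $|\phi_\xi(x)|^2/\operatorname{Im}\xi$ is a multiple of the reciprocal of a Poisson kernel. Harnack's inequality thus gives
$$d\nu_z\le e^{\rho'}\frac{\mathcal P_z}{\mathcal P_v}\,d\nu_v\le e^{2\rho(z,v)}d\nu_v,\qquad \rho'=\max_{\xi=m,m^*}\rho(\xi(z),\xi(v)).\tag{5}$$
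Since $|\psi(x)\wedge\psi(x')|\le|\phi_\xi(x)\phi_\xi(x')|/\operatorname{Im}\xi$, we also have
$$|K(x,x')|\le\frac{2|e_v(x)e_v(x')|}{|\zeta_v(x)-\zeta_v(x')|}.\tag{6}$$

### Ladder operators

Suppose for the moment that $f$ has bounded variation, and put $d\sigma=w_0\,d(e^f)$. Integration by parts in $\psi'=\mathsf P\psi'$ shows that $Y=\psi$ solves
$$Y'(z)=\begin{pmatrix}0&2\beta_n\\-2&2z\end{pmatrix}Y(z)+\int\frac{\psi(x)\,\big(\psi(x)\wedge Y(z)\big)}{z-x}\,d\sigma(x).$$
Inserting this into $\chi'(z)=\int(z-x)^{-1}d(\psi w)$ and using the formula for $\mathsf Q(z-x)^{-1}$ shows that $Y=e^{z^2}\chi$ solves the same equation. So both $\xi=m$ and $\xi=\tilde m$ satisfy
$$\xi'=2(\xi-m_+)(\xi-m_-)+r_n+\int\frac{\phi_\xi(x)^2}{z-x}\,d\sigma(x),\qquad m_\pm=\frac{z\pm\sqrt{z^2-2n}}2.\tag{7}$$
Here $\pm\operatorname{Im}m_\pm>0$ on $\mathbb H$. Integrating $d(p_n^2w)$ and $d(p_np_{n-1}w)$ over $\mathbb R$ gives
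$$2\alpha_n=\int p_n^2\,d\sigma,\qquad r_n=\sqrt{\beta_n}\int p_np_{n-1}\,d\sigma.\tag{8}$$

### Localisation

The map $y=(\sqrt{2n}+z)/(\sqrt{2n}-z)$ preserves $\mathbb H$ and sends $(-\sqrt{2n},\sqrt{2n})$ to $(0,\infty)$. Writing $y=e^{s+i\eta}$, we label points of $\mathbb H$ by $(s,\eta)$. The metric becomes $|ds+i\,d\eta|/\sin\eta$. Put
$$\mathcal N(s)=ne^{-3|s|/2},\qquad S=\tfrac23\ln n,\qquad q(z)=\max\{1,\min(1/\eta,\ \eta\mathcal N(s))\}.$$
Then $q(z')\ge e^{-2\rho(z,z')}q(z)$.

For real $x$ let $s=\ln|y|$, and let $\bar s$ be the point of $[-S,S]$ nearest to $s$. Let $Z$ be the complement in $\mathbb R$ of $\{y>0,\ -S\le s<S\}$. The standard bounds on the Hermite kernel (see [12]) read
$$\mathsf K(x,x)\,dx\le C\mathcal N(s)\,ds\ \text{ off }Z,\qquad \int_Z\mathsf K(x,x)\,dx\le C.\tag{9}$$

**Lemma 1.** *For $f=0$ we have $m^\#,\tilde m^\#\le C/q$ on $\mathbb H$, and $\rho(m,m^*)\le C/q$ wherever $q\ge C$.*

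*Proof.* Here $r_n=0$ and $\sigma=0$. Since $|m'|\le\operatorname{Im}m/\operatorname{Im}z$ and $|m-m_-|\ge\operatorname{Im}m$, (7) gives $|m-m_+|\le1/(2\operatorname{Im}z)$. Likewise $|\tilde m-m_-|\le1/(2\operatorname{Im}z)$. Now
$$z=\sqrt{2n}\tanh\tfrac{s+i\eta}2,\qquad m_\pm=\tfrac z2\pm i\sqrt{n/2}\,\operatorname{sech}\tfrac{s+i\eta}2 .$$
For $\eta\le1$ it follows that $\operatorname{Im}z\asymp\sqrt n\,\eta e^{-|s|}$ and $\operatorname{Im}m_+\asymp\sqrt n\,e^{-|s|/2}$. On the hyperbolic unit disc about $z$, both $m_+$ and $\bar m_-$ differ from $m_+(z)$ by $O(\eta\operatorname{Im}m_+(z))$.

So for large $q$, both $m$ and $m^*$ map this disc into the hyperbolic disc of radius $C/q$ about $m_+(z)$. Cauchy's estimate then bounds the derivatives. For bounded $q$ the claim is trivial. ∎

Let $\Omega=\{|s|\le S,\ 1/(2\mathcal N(s))\le\eta\le\pi/2\}$. For $v=(s_0,\eta_0)\in\Omega$ and $R\ge2$, define a window in $\mathbb R$ by
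$$W_v(R)=\begin{cases}\{y>0,\ |s-s_0|\le R\eta_0\},&R\eta_0\le1,\\ \{|\bar s-s_0|\le1+\ln(R\eta_0)\},&R\eta_0>1.\end{cases}$$

**Lemma 2.** *For real $f$ and $n\ge C$, we have $\nu_v(\mathbb R\setminus W_v(R))\le CR^{-\delta}$.*

*Proof.* We first show that $m^\#,\tilde m^\#\le1-\delta$ on $\Omega$.

Let $f=0$. Each point of $\Omega$ is within bounded distance of a point where $q$ is so large that Lemma 1 gives $m^\#,\tilde m^\#\le1/2$. By normal families, a self-map of $\mathbb H$ whose hyperbolic derivative is near 1 at one point has derivative near 1 at all points within a fixed distance. This proves the claim for $f=0$.

For general $f$, the number $(1-(m^\#)^2)^{1/2}$ is the sine of the angle between the functionals $u\mapsto u(z)$ and $u\mapsto u(\bar z)$ on $\operatorname{Ran}\mathsf P$. It equals the norm of the first functional on the kernel of the second, divided by its full norm. Neither the space nor the functionals depend on $f$, and the norm changes by a bounded factor. So the sine changes by a bounded factor.

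The same argument applies to $\tilde m$. The space $e^f\operatorname{Ran}\mathsf Q$ does not depend on $f$, and we use on it the functionals $\int uw_0(z-x)^{-1}dx$ and $\int uw_0(\bar z-x)^{-1}dx$.

If $R\eta_0\le1$, take $v'=(s_0,R\eta_0)$. Otherwise the complement of the window has at most two parts, $\pm(\bar s-s_0)>L$, where $L=1+\ln(R\eta_0)$. For each non-empty part take $v'=(s_0\pm L,\pi/2)$.

In every case $\mathcal P_v/\mathcal P_{v'}\le C/R$ on the set in question. This ratio is Möbius invariant, so the bound can be read off in the $y$-plane. Moving first in $\eta$ and then in $s$ joins $v$ to $v'$ inside $\Omega$ by a path of length $\ln R+O(1)$. Hence $e^{\rho'}\le CR^{1-\delta}$ for this pair of points, and (5) finishes the proof. ∎

## 3. Derivatives with respect to the weight

We now allow complex $f$, and write $\mathsf P_0,\mathsf Q_0$ for the projections at $f=0$. Since $\operatorname{Re}e^f\ge c$, the operator $\mathsf P_0e^f\mathsf P_0$ has a uniformly bounded inverse on $\operatorname{Ran}\mathsf P_0$. Its determinant is $D_n(f)/D_n(0)$, which is therefore non-zero.

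The projection $\mathsf P=\mathsf P_0(\mathsf P_0e^f\mathsf P_0)^{-1}\mathsf P_0e^f$ is uniformly bounded, and for real $f$ it is the projection of Section 2. With $\mathsf Q=1-\mathsf P$ we have $\mathsf Q=\mathsf Q\mathsf Q_0$ and $\mathsf P=\mathsf P_0\mathsf P$.

In the direction $g$, the derivative of $\ln D_n$ is $\operatorname{tr}\mathsf Pg$ and that of $\mathsf P$ is $\mathsf Pg\mathsf Q$. So the third derivative of $\ln D_n$ is the symmetric form
$$T_f(g,h,k)=\operatorname{tr}\big[\mathsf Qg\mathsf P\,(h\mathsf Qk-k\mathsf Ph)\big].\tag{10}$$
It vanishes if one argument is constant. Expanding $\mathsf Q$ gives
$$T_f=\operatorname{tr}\big[\mathsf Pghk-\mathsf Pg\mathsf Phk-\mathsf Ph\mathsf Pgk-\mathsf Pk\mathsf Pgh+\mathsf Pg\mathsf Ph\mathsf Pk+\mathsf Pg\mathsf Pk\mathsf Ph\big].\tag{11}$$
The Hilbert–Schmidt norms of $1_U\mathsf P$ and $\mathsf P1_U$ are at most $C\|1_U\mathsf P_0\|_2$. Hence, if $g$ vanishes outside $U$,
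$$|T_f(g,h,k)|\le C\|g\|_\infty\|h\|_\infty\|k\|_\infty\int_U\mathsf K(x,x)\,dx.\tag{12}$$

The next lemma is a local and quantitative form of the Wiener–Hopf mechanism behind the strong Szegő theorem.

**Lemma 3.** *For real $f$ and $z\in\mathbb H$,*
$$|T_f(\zeta_z,h,k)|\le Cq(z)^{-\delta}V(h)V(k),\qquad m^\#(z)\le Cq(z)^{-\delta}.$$

*Proof.* By (4) and (10) we may assume that $q=q(z)$ is large. We regard functions on $\mathbb R$ as functions of $\zeta=\zeta_z$ on the unit circle, which changes the 3-variation by a bounded factor. Call a unit vector $u\in L^2(w)$ *$\varepsilon$-free* if
$$\|\mathsf P\zeta^ju-1_{\{j\le0\}}\zeta^ju\|\le\varepsilon(1+|j|)^3\qquad(j\in\mathbb Z).\tag{13}$$

*Step 1: for $f=0$, the vector $e=e_z$ is $C/q$-free.* Let $\xi=m(z)$, and let $\lambda=\zeta_z(z')$ satisfy $(1-|\lambda|)^{-2}\le cq$. Integrating Lemma 1 along the geodesic from $z$ to $z'$ gives
$$|m(z')-\xi|+|m^*(z')-\xi|\le Cq^{-1}(1-|\lambda|)^{-2}\operatorname{Im}\xi .$$
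The vectors $\phi_\xi/(x-z')$ and $\phi_\xi/(x-\bar z')$ are multiples of $(1-\lambda\bar\zeta)^{-1}e$ and $\zeta(1-\bar\lambda\zeta)^{-1}e$. Replacing $\xi$ by $m(z')$ in the first puts it in $\operatorname{Ran}\mathsf P_0$. Replacing $\xi$ by $m^*(z')$ in the second puts it in $\operatorname{Ran}\mathsf Q_0$. Since $|\phi_\xi-\phi_{\xi'}|\le|\xi-\xi'|\,|\phi_\xi|/\operatorname{Im}\xi$, we get
$$\|\mathsf Q_0(1-\lambda\bar\zeta)^{-1}e\|+\|\mathsf P_0\zeta(1-\bar\lambda\zeta)^{-1}e\|\le Cq^{-1}(1-|\lambda|)^{-3}.$$
Cauchy's estimate on $|\lambda|=1-1/(2|j|+2)$ gives (13) when $(1+|j|)^2\le cq$. For larger $|j|$, (13) is trivial.

*Step 2: approximation.* Let $u$ be $\varepsilon$-free, and let $\varepsilon N^2\le1$. Let $g_N$ be the Fejér mean of degree $N$ of a function $g$ with $\|g\|_\infty+V(g)\le C$. We claim that
$$\|(g-g_N)u\|\le CN^{-1/6}.\tag{14}$$
By (13), $|\langle\zeta^ju,u\rangle|\le C\varepsilon|j|^3$ for $j\ne0$. Divide the circle into about $\sqrt N$ equal arcs. Testing against a Fejér kernel of degree about $\sqrt N$ shows that each arc has mass $O(N^{-1/2})$ for the measure $|u|^2w\,dx$.

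On each arc, $|g-g_N|$ is at most $CN^{-1/2}$ plus the oscillation of $g$ on the tripled arc. The cubes of these oscillations have a bounded sum, so by Hölder's inequality their squares sum to $O(N^{1/6})$. This proves (14).

*Step 3: the deformed weight has a $Cq^{-\delta}$-free vector.* Take $N=\lfloor q^{1/20}\rfloor$ and the vector $e$ of Step 1. By the Fejér–Riesz theorem, $(e^{-f})_N=|B(\zeta)|^2$, where $B$ is a polynomial of degree at most $N$ and $c\le|B|\le C$ in the closed disc.

Bernstein's inequality gives $|(1/B)'|\le CN$ on the circle. So the Taylor polynomial $B^\dagger$ of $1/B$ of degree $N^4$ is uniformly within $C/N$ of $1/B$. Put $u=\overline{B(\zeta)}\,e$, so that $\|u\|\asymp1$.

For $j\le0$, the function $\zeta^j\bar B$ has only non-positive frequencies. Hence
$$\|\mathsf Q\zeta^ju\|\le C\|\mathsf Q_0\zeta^ju\|\le CN^4(1+|j|)^3/q .$$
Next, $e^f\bar B=e^f(e^{-f})_N/B$, so (14) gives $\|e^fu-B^\dagger e\|\le CN^{-1/6}$. For $j\ge1$ it follows that
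$$\|\mathsf P\zeta^ju\|\le C\|\mathsf P_0\zeta^je^fu\|\le CN^{-1/6}+CN^{16}(1+j)^3/q .$$
After normalisation, $u$ is $\varepsilon$-free with $\varepsilon=Cq^{-1/120}$.

*Step 4: conclusion.* The rank one contraction $\mathsf Q\zeta\mathsf P$ maps $u$ to $\zeta u+O(\varepsilon)$. It therefore differs from $\langle\cdot,u\rangle\zeta u$ by $O(\sqrt\varepsilon)$ in trace norm. Normalise $h$ and $k$ so that their sup norms and 3-variations are at most 1. Then
$$T_f(\zeta,h,k)=\langle(h\mathsf Qk-k\mathsf Ph)\zeta u,u\rangle+O(\sqrt\varepsilon).$$
By (14) we may replace $h$ and $k$ by their Fejér means of degree $N'=\lfloor\varepsilon^{-1/10}\rfloor$, at a cost $O(N'^{-1/6})$. For $h=\zeta^j$ and $k=\zeta^l$ with $|j|,|l|\le N'$, (13) shows that the inner product equals
$$1_{\{j+l=-1\}}\big(1_{\{l\ge0\}}-1_{\{j\le-1\}}\big)+O(\varepsilon N'^3).$$
The main term is zero. Summing over $j$ and $l$ proves the first assertion.

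Finally, by (4), $u$ is within $C\sqrt\varepsilon$ of a unimodular multiple of the vector $e_z$ of the deformed weight. Moreover
$$|\langle u,\bar u\rangle|=|\langle\zeta u,\zeta\bar u\rangle|\le\|\mathsf P\zeta u\|+\|\mathsf Q\bar\zeta u\|\le C\varepsilon.$$
Since $m^\#=|\langle e_z,\bar e_z\rangle|$, this gives the second assertion. ∎

We shall use two kinds of elementary function.

- A *bump at $v$* is a function whose $C^4$ norm in the variable $\zeta_v$ is at most $C$.
- A *leaf function at $v=(s_0,\eta_0)$*, where $\eta_0\le1$ and $\eta_0\mathcal N(s_0)\le C$, is bounded by 1 and vanishes outside $U=\{y>0,\ |s-s_0|\le\eta_0/2\}\setminus Z$.

**Lemma 4.** *Let $n\ge C$. Let $a$ be a bump or a leaf function at $v\in\Omega$, and let $|h|,|k|\le1$.*

*(a) $|T_f(a,h,k)|\le C$.*

*(b) If $f$ is real and $h=0$ on $W_v(R)$, then $|T_f(a,h,k)|\le CR^{-\delta}$.*

*(c) If $f$ is real and $a$ is a bump, then $|T_f(a,h,k)|\le Cq(v)^{-\delta}V(h)V(k)$.*

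*Proof.* For a leaf function, (a) follows from (9) and (12). In (b) we have $ah=0$, so each non-zero term of (11) is bounded by $\|1_U\mathsf P\|_2\|h\mathsf P1_U\|_2$. The points $\zeta_v(x)$ with $x\in U$ are a fixed distance from those with $x\notin W_v(R)$. Thus (6) and Lemma 2 give (b).

For a bump we use the representation
$$a=\text{const}+\int\zeta_z\,d\tau_1(z)+\int\bar\zeta_z\,d\tau_2(z),\qquad\int e^{\rho(z,v)}\,d(|\tau_1|+|\tau_2|)\le C.\tag{15}$$
To obtain it, note that $(\zeta_v-\lambda)/(1-\bar\lambda\zeta_v)$ is a unimodular multiple of $\zeta_z$ when $\lambda=\zeta_v(z)$. For $j\ge1$, average it against $(\lambda/|\lambda|)^{j-1}$ over the circle $|\lambda|=1-1/(2j)$, on which $e^{\rho(z,v)}\le4j$. The result is $\zeta_v^j$ times a factor of at least $1/(4j)$. Apply this and its conjugate to the Fourier series of $a$, for which $\sum j^2|\hat a_j|\le C$.

By (4) and (15), the trace norm of $\mathsf Qa\mathsf P=\mathsf Q(\mathsf Q_0a\mathsf P_0)\mathsf P$ is bounded, which gives (a). For real $f$, (4), (5) and (10) give
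$$|T_f(\zeta_z,h,k)|\le\|he_z\|+\|he_z^*\|\le2e^{\rho(z,v)}\Big(\int|h|^2d\nu_v\Big)^{1/2}.$$
Together with (15) and Lemma 2, this gives (b). Part (c) follows from (15) and Lemma 3, taking $\delta\le1/2$. ∎

## 4. The Hankel determinant

We shall prove that
$$|T_f(g,h,k)|\le C\,V(g)V(h)V(k).\tag{16}$$
The bound in Theorem 1 follows, because Taylor's formula gives $E_n(f)=\frac12\int_0^1(1-t)^2T_{tf}(f,f,f)\,dt$. For bounded $n$, (16) is contained in (12), so we take $n$ large.

### Decomposition

For an interval $I$ of the variable $s$, let $\mathcal N_I=\inf_I\mathcal N$. Bisect $I_0=[-S,S)$ repeatedly, stopping at an interval once $|I|\mathcal N_I\le1$. The terminal intervals are the *leaves*. They have $|I|\le1$, and every interval of the tree has $|I|\mathcal N_I>1/2$.

We give each interval a type and an index. The first three types consist of non-terminal intervals.

| Type | Condition | Index |
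|---|---|---|
| wide | $\lvert I\rvert>1$ | $\lfloor\log_2\lvert I\rvert\rfloor$ |
| middle | $\mathcal N_I^{-1/2}\le\lvert I\rvert\le1$ | $\lfloor\log_2(1/\lvert I\rvert)\rfloor$ |
| narrow | $\lvert I\rvert<\mathcal N_I^{-1/2}$ | $\lfloor\log_2(\lvert I\rvert\mathcal N_I)\rfloor$ |
| leaf | terminal | $0$ |

A *family* consists of all intervals of one type and one index. Since $\mathcal N$ varies by at most a factor $e^{3/2}$ on a unit interval, each point lies in at most four intervals of a family.

We order the families from coarse to fine: wide by decreasing index, middle by increasing index, narrow by decreasing index, and finally the leaves.

Fix a smooth increasing function $\vartheta$ that equals 0 on $(-\infty,1/4]$ and 1 on $[3/4,\infty)$. Regard $g$ on $\{y>0\}$ as a function of $s$. For $I=[s_1,s_2)$ put
$$L_Ig=\Big[g(s_1)+(g(s_2)-g(s_1))\,\vartheta\Big(\frac{s-s_1}{|I|}\Big)\Big]1_I .$$
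If $I$ has halves $I',I''$ in the tree, let $g_I=L_{I'}g+L_{I''}g-L_Ig$. If $I$ is a leaf, let $g_I=g1_I-L_Ig$.

Write $g_I=c_Ia_I$, where $c_I$ is the oscillation of $g$ on $\bar I$. We call $a_I$ an *atom*. It is bounded by 1. If $I$ is not a leaf, $a_I$ is smooth and compactly supported in $I$, with $|\partial_s^ja_I|\le C_j|I|^{-j}$. The term $L_{I_0}g-g(-S)$ supplies one further atom, which we add to the family of $I_0$.

Wide atoms are extended to all real $x$ as functions of $\bar s$. The others are extended by zero. Then:

- If $|I|\le1$ and $s_I$ is the midpoint of $I$, then $a_I$ is a bump or a leaf function at $v_I=(s_I,|I|)\in\Omega$.
- A wide atom is a constant plus $|I|^{-1}$ times a sum of $O(|I|)$ bumps at points of $\Omega$ with $\eta=\pi/2$. To see this, cut its $s$-derivative with a smooth partition of unity of unit scale and integrate each piece.

So Lemma 4(a) holds for every atom. Telescoping gives
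$$g=\text{const}+g_Z+\sum_{\mathcal F}g_{\mathcal F},\qquad g_{\mathcal F}=\sum_{I\in\mathcal F}c_Ia_I,\qquad\sum_{I\in\mathcal F}c_I^3\le CV(g)^3,$$
where $\mathcal F$ runs over the families and $g_Z$ vanishes outside $Z$. The constant and the wide terms add up to a function with values in the convex hull of the range of $g$, so $|g_Z|\le V(g)$. We decompose $h$ and $k$ in the same way. By (9) and (12), the terms containing $g_Z$, $h_Z$ or $k_Z$ satisfy (16) and can be discarded.

### Three families

Fix three families and let $J$ be their largest index. Let $a=a_I$ be an atom of the finest of them, whose index we call $j$. Let $h',k'$ be combinations of atoms of the other two families, with coefficients of modulus at most 1. Thus $|h'|,|k'|\le C$. We claim that
$$|T_f(a,h',k')|\le C2^{-\delta J}.\tag{17}$$

We may assume that $J$ is large. First let $f$ be real. By Lemma 4(a) and (b), the contribution of a bump or leaf function at $v$ is at most
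$$C\operatorname{osc}(h';W_v(R))+CR^{-\delta}.\tag{18}$$
There are three cases.

*(i) A wide family has index $J$.* By the ordering we may take it to be the family of $h'$. Then $h'$ is a function of $\bar s$ with Lipschitz constant $C2^{-J}$. Its oscillation on any window $W_v(2^J)$ is at most $CJ2^{-J}$, and (18) applies.

*(ii) Case (i) fails and $j\ge J/2$.* Then $I$ is middle or narrow, with $q(v_I)\ge2^j$ and $|I|\le2^{-j}$. By the ordering, the atoms of $h'$ and $k'$ that meet $|s-s_I|\le1$ have length at least $c|I|$.

Let $W=W_{v_I}(R)$ with $R=2^{\delta j/4}$. Then $V(h'1_W)$ and $V(k'1_W)$ are at most $CR$. Apply Lemma 4(c) to the parts of $h',k'$ inside $W$ and Lemma 4(b) to the rest. This gives the bound $CR^22^{-\delta j}+CR^{-\delta}$.

*(iii) Case (i) fails and $j<J/2$.* Then $I$ is narrow or a leaf, so $|I|\mathcal N(s_I)\le C2^{J/2}$. We may take $h'$ to have index $J$. Each of its intervals $I'$ satisfies $|I'|\le1$ and $|I'|\mathcal N_{I'}\ge2^J$. Let $R=2^{J/8}$.

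If $R|I|\le1$, the oscillation of $h'$ on $W_{v_I}(R)$ is at most $CR|I|\,2^{-J}\mathcal N(s_I)\le CR2^{-J/2}$. If $R|I|>1$, then throughout the window
$$\mathcal N(\bar s)\le C(R|I|)^{3/2}\mathcal N(s_I)\le CR^{3/2}2^{J/2}<2^J,$$
so $h'$ vanishes there. In both situations (18) applies.

This proves (17) for real $f$. For $f=f_1+if_2$, consider $T_{f_1+\lambda f_2}(a,h',k')$ on the rectangle
$$|\operatorname{Re}\lambda|\le1,\qquad 0\le\operatorname{Im}\lambda\le1+\frac1{2\pi M}.$$
It is holomorphic there, and bounded by Lemma 4(a) with $4M$ in place of $M$. It satisfies (17) on the real side of the rectangle. The two-constants theorem gives (17) at $\lambda=i$, with a smaller $\delta$.

### Summation

View $T_f$ on three fixed families as a trilinear form in the coefficients, with the finest family first. By (17), its norm on $\ell^1\times\ell^\infty\times\ell^\infty$ is at most $C2^{-\delta J}$. By Lemma 4(a) and symmetry, its norms on $\ell^\infty\times\ell^1\times\ell^\infty$ and $\ell^\infty\times\ell^\infty\times\ell^1$ are at most $C$.

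The multilinear Riesz–Thorin theorem [13, Section 4.4] therefore bounds its norm on $\ell^3\times\ell^3\times\ell^3$ by $C2^{-\delta J/3}$. There are $O((J+1)^2)$ triples of families with largest index $J$. Summing over $J$ proves (16).

### Optimality

Divide $\mathbb R$ into $10n$ intervals, each of mass $1/10$ for $\mathsf K(x,x)\,dx$. Form a set $U$ by selecting each interval independently with probability $1/10$. Let $\lambda_1,\dots,\lambda_n\in[0,1]$ be the eigenvalues of $\mathsf P_01_U\mathsf P_0$ on $\operatorname{Ran}\mathsf P_0$.

The expectation of $\sum\lambda_j$ is $n/10$. The expectation of $\sum\lambda_j^2=\iint_{U\times U}\mathsf K^2$ is at most $n/100+n/100$. Here the first term comes from pairs of distinct intervals, using $\iint\mathsf K^2=n$, and the second from the diagonal, using $\mathsf K(x,x')^2\le\mathsf K(x,x)\mathsf K(x',x')$. So for some choice of $U$,
$$\sum\lambda_j(1-\lambda_j)(1-2\lambda_j)\ge\sum(\lambda_j-3\lambda_j^2)\ge n/25 .$$

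Since $D_n(\varepsilon1_U)/D_n(0)=\prod(1+\lambda_j(e^\varepsilon-1))$, we obtain
$$E_n(\varepsilon1_U)\ge n\varepsilon^3/150-Cn\varepsilon^4,\qquad V_p(\varepsilon1_U)^p\le20n\varepsilon^p .$$
For $p>3$, take $\varepsilon=n^{-t}$ with $1/p<t<1/3$.

Finally, the reflection $x\to-x$ multiplies the determinant of the weight $-\operatorname{sgn}(x)w_0$ by $(-1)^n$. This completes the proof of Theorem 1. ∎

**Remark.** The Hermite weight entered the proof of (16) only through (9) and Lemma 1. Let instead $w_0=e^{-n\mathsf v}$, where $\mathsf v$ is a fixed one-cut regular polynomial with equilibrium support $[-1,1]$. After rescaling, (9) holds by [12]. Also $\alpha_{n+j}=O(1/n)$ and $\beta_{n+j}=\frac14+O(1/n)$ for fixed $j$ [14]. At $f=0$ and near $[-1,1]$, the integration by parts leading to (7) now gives
$$\xi'=n\int\frac{\mathsf v'(z)-\mathsf v'(x)}{z-x}\phi_\xi^2w_0\,dx-n\mathsf v'(z)\xi=n\mathsf h(z)\big(\xi^2-z\xi+\tfrac14\big)+O(1+|\xi|^2).$$
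Here $\mathsf h$ is the polynomial factor of the equilibrium density, which has no zeros on $[-1,1]$. Lemma 1 follows as before. So the bound of Theorem 1 holds for these weights too, with $C_M$ depending also on $\mathsf v$.

## 5. Asymptotics

### Proof of Theorem 2

The derivative of $E_n$ at $f$ in the direction $g$ is $\int_0^1(1-t)T_{tf}(f,f,g)\,dt$. By (16), $E_n$ is Lipschitz in $V$ on the convex set of functions allowed in Theorem 1, uniformly in $n$.

Sampling $f$ on suitable partitions gives step functions $f_j\to f$ uniformly, with $V_p(f_j)\le V_p(f)$ and with values in the range of $f$. Hence
$$V(f-f_j)^3\le(2\|f-f_j\|_\infty)^{3-p}(2V_p(f))^p\to0 .$$
The jumps then converge in $\ell^3$, so $\sum\mathcal G(b(x))$ converges as well. It is therefore enough to treat step functions.

In the rescaled case we choose the $f_j$ continuous at $\pm1$. Jumps outside $[-1,1]$ can then be removed by (12), since the mass of $\mathsf K(x,x)\,dx$ on $|x|>(1+\varepsilon)\sqrt{2n}$ tends to zero.

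For finitely many jumps $b_l$ at points $x_l$ we use the following result of Keles [6, Section 1.2]. Suppose the $b_l$ are real and bounded, and the points $x_l/\sqrt{2n}$ stay in a compact subset of $(-1,1)$ at mutual distances at least $n^{-2/3}$. Then $\ln(D_n(f)/D_n(0))$ is a polynomial of degree at most two in the $b_l$, with coefficients depending on $n$ and the points, plus
$$\sum_l\ln[G(1+ib_l)G(1-ib_l)]+o(1).$$
The jump functions in [6] contain an additional linear term. Completing the square removes it and shifts the rescaled points by $1/n$ times a linear form in the $b_l$. This alters only the polynomial and the error.

By Theorem 1, the $E_n$ form a normal family of holomorphic functions of $(b_l)$ on the convex domain $\operatorname{osc}\operatorname{Im}f<\pi$. By the result just quoted, any subsequential limit differs from $\sum\mathcal G(b_l)$ by a polynomial of degree at most two. Both functions vanish to third order at the origin, so the polynomial is zero. ∎

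### Proof of Theorem 3

Constants may now depend on $V_1(f)$ and on a compact interval containing the support of $df$.

*Bounds.* Let $|x|\le1.3\sqrt n$ and $n^{-1/2}\le t\le\sqrt n$. Then $q(x+it)\ge c\min(\sqrt n/t,\sqrt n\,t)$. Integrating the bound on $m^\#$ from Lemma 3 gives $\rho(m(x+it),m(x+i\sqrt n))\le C$.

Comparison with the norm of $L^2(w_0)$ gives $\beta_n\asymp n$ and $|\alpha_n|\le C\sqrt n$. The recurrence relation then shows that $m(x+i\sqrt n)$ is within bounded hyperbolic distance of $i\sqrt n$. Hence so is $m(z)$ for $z=x+in^{-1/2}$.

Since $e_z$ is a unit vector in $\operatorname{Ran}\mathsf P$, we have $|e_z(x)|^2w(x)\le K(x,x)w(x)\le C\sqrt n$. Together with (8), this gives
$$(p_n^2+p_{n-1}^2)\,w\le Cn^{-1/2}\quad(|x|\le1.3\sqrt n),\qquad\alpha_n=O(n^{-1/2}),\qquad r_n=O(1).\tag{19}$$

Now let $|\operatorname{Re}z|\le1.2\sqrt n$ and $\ell\le\operatorname{Im}z\le3\sqrt n$, where $\ell$ is a large multiple of $n^{-1/2}$. For $\xi=m,\tilde m$, equations (7) and (19) give
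$$|\xi-m_+|\,|\xi-m_-|\le C\,\frac{n+|\xi|^2}{\sqrt n\,\operatorname{Im}z}.$$
This forces $|\xi|\le C\sqrt n$. Since $|\operatorname{Im}m_\pm|\ge c\sqrt n$ in this region, it follows that $|m-m_+|+|\tilde m-m_-|\le C/\operatorname{Im}z$.

By orthogonality, the Stieltjes transforms of $p_{n-1}^2w$, $\sqrt{\beta_n}\,p_np_{n-1}w$ and $\beta_np_n^2w$ are $1$, $\tilde m$ and $m\tilde m$, each divided by $m-\tilde m$. Let $d\omega=dx/(\pi\sqrt{2n-x^2})$ on $|x|<\sqrt{2n}$. Let $\Delta$ be any of the three measures
$$p_n^2w\,dx-d\omega,\qquad p_{n-1}^2w\,dx-d\omega,\qquad p_np_{n-1}w\,dx-\frac{x}{\sqrt{2n}}\,d\omega .$$
The Stieltjes transform of $\Delta$ is $O(1/(n\operatorname{Im}z))$ in the region above. In particular $\Delta\to0$ weakly on the scale $\sqrt n$. Moreover
$$|\Delta(I)|\le Cn^{-1}\ln(2+\sqrt n\,|I|)\qquad\text{for intervals }I\subset[-\sqrt n,\sqrt n].\tag{20}$$

For $|I|\le\ell$, (20) follows from (19). For longer intervals, replace $1_I$ by its Poisson integral at height $\ell$; by (19) the error is of the stated size. The resulting quantity is $-1/\pi$ times the imaginary part of the integral of the Stieltjes transform along $I+i\ell$. Moving this contour to the other three sides of the rectangle with top $I+i|I|$ gives (20).

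*Pointwise asymptotics.* Put $\Phi=p_n+ip_{n-1}$. Let $\mathcal L=d(e^f)/df$. This equals $e^{f(x)}$ where $f$ is continuous, and $(e^{f(x+)}-e^{f(x-)})/(2\pi b(x))$ at a jump. We claim that for each fixed $x$,
$$\sqrt{2n}\,w_0(x)\mathcal L(x)\,\Phi(x)^2=\frac2\pi\,e^{i\Theta_n(x)}+o(1).\tag{21}$$
We have $2p_n^2=|\Phi^2|+\operatorname{Re}\Phi^2$, $2p_np_{n-1}=\operatorname{Im}\Phi^2$ and $d\sigma=w_0\mathcal L\,df$. So Theorem 3 follows from (21), (8), (19) and dominated convergence.

For constant $f$, (21) is the classical formula for Hermite polynomials. Next let $f$ be constant apart from one jump $b\ne0$, located at $x$. By (8) and (19),
$$X(x):=\sqrt{n/2}\,(\alpha_n-\alpha_{n-1})+ir_n=\frac{\pi b}2\sqrt{2n}\,w_0(x)\mathcal L(x)\Phi(x)^2+O(1/n).$$
For a jump at $x=0$, Its and Krasovsky [2, Theorem 1.2] proved that $\sqrt{2n}\,\alpha_n=b(1+\cos\Theta_n)+o(1)$ and $r_n=b\sin\Theta_n+o(1)$, where $\Theta_n=n\pi+2b\ln(8n)-2\arg\Gamma(1+ib)$. Thus $X(0)=be^{i\Theta_n(0)}+o(1)$.

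To move the jump we use the difference and Toda equations of [1]:
$$r_{n+1}+r_n=2\alpha_n(x-\alpha_n),\qquad\partial_x\alpha_n=r_n-r_{n+1},\qquad\partial_xr_n=2(n+r_n)(\alpha_{n-1}-\alpha_n).$$
With $Y=\sqrt{2n}(\alpha_n+\alpha_{n-1})$, these and (19) give
$$\partial_xX=-i\Lambda X-xY+O(n^{-1/2}),\qquad Y=O(1),\qquad\partial_xY=O(1).$$
One integration by parts yields $X(x)=e^{-i\Lambda x}X(0)+O(n^{-1/2})$. This is (21) for one jump.

For general $f$, let $f^x$ equal $f(x-)$ to the left of $x$ and $f(x+)$ to the right. The difference $g=f-f^x$ is continuous at $x$ and vanishes there. The estimates above hold uniformly along $f^x+tg$, $0\le t\le1$. Differentiating the orthogonality relations gives
$$\partial_tp_n=-\mathsf P(gp_n)-\tfrac12p_n\!\int gp_n^2w,\qquad\partial_tp_{n-1}=-\mathsf P(gp_{n-1})+\tfrac12p_{n-1}\!\int gp_{n-1}^2w.\tag{22}$$

Evaluate (22) at $x$, and split the integrals defining $\mathsf P$ at $|x'-x|=L/\Lambda$, with $L\ge1$ fixed. The inner part is $o(n^{-1/4})$, by (19), the bound $|K|\le C\sqrt n$ and the continuity of $g$ at $x$.

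In the outer part we use the Christoffel–Darboux formula and replace the three measures by their arcsine counterparts. The error is at most $Cn^{-1/4}$ times quantities of the form
$$\sqrt n\,\Big|\int_{|x'-x|>L/\Lambda}\frac{g(x')\,d\Delta(x')}{x-x'}\Big|\le CL^{-1/2}+o(1).$$
On $|x'|\le\sqrt n$ this bound comes from integration by parts and (20). On $|x'|>\sqrt n$, where $g$ is constant on each side, it comes from weak convergence. In the arcsine integrals the cut-off can be lowered to $1/\Lambda$ at a cost $o(1)$, because $g(x')\to0$ as $x'\to x$.

Now use $x'/(x-x')=-1+x/(x-x')$. The first term cancels the last terms of (22), and the second contributes $O(n^{-3/4}\ln n)$. Letting $n\to\infty$ and then $L\to\infty$, we obtain, uniformly in $t$,
$$\partial_t\Phi(x)=-iH\,\Phi(x)+o(n^{-1/4}),\qquad H=\sqrt{n/2}\int_{|x'-x|>1/\Lambda}\frac{g(x')\,d\omega(x')}{x-x'} .$$
The number $H$ is real and independent of $t$. So passing from $f^x$ to $f$ multiplies $\Phi(x)^2$ by $e^{-2iH}$, up to an error $o(n^{-1/2})$.

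Finally, write $g$ as an integral of $df$ and exchange the order of integration. This gives
$$-2H=\frac1\pi\int_{x'\neq x}\ln\min\Big(\Lambda^2,\frac\Lambda{|x-x'|}\Big)\,df(x')+o(1),$$
which is the difference between the phases (2) of $f$ and $f^x$. This proves (21), and with it Theorem 3. ∎
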